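\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Bern}{Bern}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\sphere}{S^{d-1}}
\newcommand{\truth}{\theta^\star}
\newcommand{\est}{\hat\theta}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bftheta}{\boldsymbol{\theta}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfomega}{\boldsymbol{\omega}}

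\title{On the three temperature regimes of logistic regression\\ with normal design: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hsu and Mazumdar determined, up to logarithmic factors, how many observations are needed to estimate the direction of the parameter in logistic regression with standard normal covariates.
The answer takes different forms at high, moderate, and low temperatures.
We give a short, self-contained proof that treats the three regimes together and loses no logarithmic factors.
The lower bound is one application of Fano's method, with a warmer logistic model as the reference distribution.
The upper bound is a variance calculation for a batched Perceptron update, and a Chernoff bound for the same update gives the high probability version.
\end{abstract}

\section{Introduction}

The subject of this paper is the theorem of \citet{hsu2024} that describes the cost of parameter estimation in logistic regression in terms of the \emph{dimension} $d\geq2$, the \emph{inverse temperature} $\beta\in(0,\infty]$, and the \emph{target error} $\epsilon\in(0,1)$.

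In the model, $\bfx$ is a standard normal vector in $\R^d$, and the label $\bfy\in\{-1,1\}$ satisfies
\[
  \Pr(\bfy=1\mid\bfx)=g'(\beta\bfx^\T\truth),
  \qquad g'(\eta)=\frac1{1+e^{-\eta}},
\]
for an unknown $\truth$ on the unit sphere $\sphere$.
For $\beta=\infty$, this means that $\bfy$ is the sign of $\bfx^\T\truth$.
An estimator receives $n$ independent copies $(\bfx_i,\bfy_i)$ of $(\bfx,\bfy)$, may use $\beta$, and returns $\est\in\sphere$.

Let $n^\star(d,\beta,\epsilon)$ be the least $n$ for which some estimator has $\E\norm{\est-\truth}\leq\epsilon$ for every $\truth$, where $\norm{\cdot}$ is the Euclidean norm.
Define $n^\star_\delta(d,\beta,\epsilon)$ in the same way from the requirement $\Pr(\norm{\est-\truth}\leq\epsilon)\geq1-\delta$.
Both versions of the \emph{sample complexity} are governed by
\[
  N=N(\beta,\epsilon)=
  \begin{cases}
    1/(\beta^2\epsilon^2) & \text{if $\beta\leq1$ (high temperatures)},\\
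    1/(\beta\epsilon^2) & \text{if $1\leq\beta\leq1/\epsilon$ (moderate temperatures)},\\
    1/\epsilon & \text{if $\beta\geq1/\epsilon$ (low temperatures)}.
  \end{cases}
\]

\begin{theorem}
\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $d\geq2$, $\beta\in(0,\infty]$, $\epsilon\in(0,1)$, and $\delta\in(0,1/2]$,
\[
  c\,dN\leq n^\star(d,\beta,\epsilon)\leq C\,dN
  \qquad\text{and}\qquad
  c\,dN\leq n^\star_\delta(d,\beta,\epsilon)\leq C\bigl(d+\ln(1/\delta)\bigr)N .
\]
\end{theorem}

This is the main result of \citet{hsu2024} with its logarithmic factors in $d$ and $1/\epsilon$ removed.
It is the combination of Theorems~\ref{thm:lower}, \ref{thm:mean}, and~\ref{thm:tail} below.
We make no attempt to obtain good numerical constants.

\subsection{Motivation}

The original proof is assembled from several unrelated arguments.
Its lower bound uses Fano's inequality at high and moderate temperatures.
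At low temperatures, it adapts an argument of \citet{long1995} that counts the labelings realized by halfspaces, and the label noise costs nearly a logarithmic factor.
Its upper bound at high temperatures is quoted from \citet{plan2017}.
At lower temperatures, it analyzes the minimizer of the empirical ReLU risk through moment bounds of all orders and a multiscale covering argument, building on \citet{kuchelmeister2024}.
A VC bound for a third estimator then saves a factor of $\log d$ at low temperatures.

Our aim is to use one argument in each direction, and to show that both change-points come from two one-dimensional integrals: the correlation $\lambda$ between $\bfy$ and $\bfx^\T\truth$, and the probability $p$ that their signs differ.

\subsection{Techniques}

\paragraph{Lower bounds.}
The Kullback--Leibler (KL) divergence between two models at inverse temperature $\beta$ blows up as $\beta\to\infty$.
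However, Fano's method only needs the models to be close to \emph{some} reference distribution \citep[see, e.g.,][]{chen2016,gerchinovitz2020}.
We take the logistic model at inverse temperature $\min\{\beta,1/\epsilon\}$.
Warming the reference adds at most $\epsilon$ to the divergence per observation, which is the right amount for a bound of order $d/\epsilon$.
The rest of the divergence is computed exactly, by the cancellation that \citet{hsu2024} use for two models at equal temperatures.

\paragraph{Upper bounds.}
The estimator of \citet{servedio1999} averages the vectors $\bfy_i\bfx_i$, whose mean is $\lambda\truth$.
Its variance is of order $d/n$ even when the labels are noiseless.
Given a guess $u$ for $\truth$, we subtract $\operatorname{sign}(\bfx_i^\T u)\bfx_i$ from each term and add back its known mean.
The result is still exactly unbiased, but only the points misclassified by $u$ contribute to its variance.
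So a better guess gives a smaller variance, which in turn gives a better guess.
We repeat the step on fresh batches of doubling size.
Each guess is independent of the next batch, so no uniform convergence is needed, and the analysis is a scalar recursion.

The step itself is not new.
It is a batched Perceptron update \citep{rosenblatt1958}, and it is the normalized form of binary iterative hard thresholding (BIHT) of \citet{jacques2013}, without the sparsity constraint.
Learning a halfspace in stages from fresh data is also familiar \citep{balcan2013,yan2017}, as is re-centering a control variate on growing batches \citep{frostig2015}.
What we add is the observation that, with fresh batches, a single correlation inequality (Lemma~\ref{lem:mistakes}) yields the exact order of the sample complexity at every temperature.

\subsection{Other related works}

\paragraph{Iterative hard thresholding.}
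The closest work to our upper bound is that of \citet{matsumoto2025}, who show that BIHT attains all three rates up to logarithmic factors, also for sparse $\truth$.
A square-root recursion like \eqref{eq:recursion} already drives their noiseless analysis \citep{matsumoto2024}.
Their iterations reuse one sample, so they must control the update uniformly over its starting point.
This is the difficult part of their proof, and it has no counterpart in our proof of Theorem~\ref{thm:main}.

\paragraph{Bounds without logarithmic factors.}
For $\beta=\infty$, the order $d/\epsilon$ is due to \citet{long1995,long2003}.
For $\beta\gtrsim1$, \citet{chardon2024} obtain the sharp rate for the maximum likelihood estimator when $n\gtrsim\beta(d+\ln(1/\delta))$, by bounding the empirical gradient and Hessian.
This covers moderate temperatures.
They also show that a sample of this size is needed for that estimator to exist, so it cannot give the order $d/\epsilon$ when $\beta\gg1/\epsilon$.
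\citet{chen2026a,chen2026b} study the further problem of estimating $\beta$ together with $\truth$.

\subsection{Notations}

For $u\in\sphere$, let $h_u(x)$ be $1$ if $x^\T u>0$ and $-1$ otherwise.
The \emph{cap} of radius $t$ around $u$ is $\{\theta\in\sphere:\norm{\theta-u}\leq t\}$.
We write $\bfz$ for a standard normal random variable, and put
\[
  \mu=\E\abs{\bfz}=\sqrt{2/\pi},\qquad
  \lambda=\E[\bfy\bfx^\T\truth],\qquad
  p=\Pr(\bfy\neq h_{\truth}(\bfx)).
\]
The numbers $\lambda$ and $p$ depend only on $\beta$.
The following elementary facts are checked in Appendix~\ref{sec:integrals}.

\begin{lemma}
\label{lem:integrals}
For all $u\in\sphere$ and $t>0$,
\begin{gather}
  \E[\bfy\bfx]=\lambda\truth,\qquad \E[h_u(\bfx)\bfx]=\mu u, \label{eq:means}\\
  \tfrac38\min\{\beta,1\}\leq\lambda\leq\min\{\beta,1\},\qquad \E e^{-t\abs{\bfz}}\leq1/t,\qquad p\leq1/\beta, \label{eq:sizes}\\
  \frac{p+\epsilon}{\lambda^2\epsilon^2}\leq15N. \label{eq:rate}
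\end{gather}
\end{lemma}

We use the chain rule and the data processing inequality for KL divergence.
For the high probability bounds, we also use the usual volume bound: if a set lies in a ball of radius $r$ in $\R^d$, then any maximal $t$-separated subset is a $t$-cover of it with at most $(1+2r/t)^d$ points.

\section{Lower bounds on the sample complexity}

One theorem covers all temperatures and both notions of success.

\begin{theorem}
\label{thm:lower}
Suppose an estimator satisfies either
\textup{(i)} $\Pr(\norm{\est-\truth}\leq\epsilon)\geq1/2$ for all $\truth\in\sphere$, or
\textup{(ii)} $\E\norm{\est-\truth}\leq\epsilon$ for all $\truth\in\sphere$.
Then $n\geq c\,dN$, where $c>0$ is an absolute constant.
\end{theorem}

Fix $u\in\sphere$ and set $\gamma=\min\{\beta,1/\epsilon\}$, so that $1/N=\gamma\min\{\beta,1\}\epsilon^2$.
Let $P_\theta$ be the law of one observation with parameter $\theta$ and inverse temperature $\beta$.
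Let $Q$ be the law of one observation with parameter $u$ and inverse temperature $\gamma$.

\begin{lemma}
\label{lem:kl}
If $\theta\in\sphere$ and $\norm{\theta-u}\leq3\epsilon$, then $\KL(P_\theta\|Q)\leq4/N$.
\end{lemma}

\begin{proof}
Change the temperature first and the direction second.
With $(\bfx,\bfy)\sim P_\theta$,
\[
  \KL(P_\theta\|Q)
  =\E\ln\frac{g'(\beta\bfy\bfx^\T\theta)}{g'(\gamma\bfy\bfx^\T\theta)}
  +\E\ln\frac{g'(\gamma\bfy\bfx^\T\theta)}{g'(\gamma\bfy\bfx^\T u)} .
\]
The first term vanishes unless $\gamma<\beta$, in which case $\gamma=1/\epsilon=N$.
The ratio in it is at most $1$ when $\bfy\bfx^\T\theta<0$, and otherwise at most $1/g'(\gamma\abs{\bfx^\T\theta})=1+e^{-\gamma\abs{\bfx^\T\theta}}$.
So the term is at most $\E e^{-\gamma\abs{\bfz}}\leq1/N$.

For the second term, write $\ln g'(\eta)=\eta/2-\ln(2\cosh(\eta/2))$.
The $\cosh$ terms cancel in expectation, since $\cosh$ is even and $\bfx^\T\theta$ and $\bfx^\T u$ have the same law.
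By \eqref{eq:means} and \eqref{eq:sizes}, what remains is
\[
  \frac\gamma2\E[\bfy\bfx^\T(\theta-u)]=\frac{\gamma\lambda}{4}\norm{\theta-u}^2\leq\frac{9}{4N}.\qedhere
\]
\end{proof}

Next we need that a blind guess rarely succeeds.
The constants below are chosen so that the argument works even for $d=2$ and $\epsilon$ close to $1$.

\begin{lemma}
\label{lem:caps}
Let $\bftheta$ be uniform on the cap of radius $3\epsilon$ around $u$, and let $\rho=\sqrt{80/81}$.
For all $v\in\sphere$ and $0<r\leq4/3$, we have $\Pr(\norm{\bftheta-v}\leq r\epsilon)\leq r\rho^{d-2}/\sqrt8$.
\end{lemma}

\begin{proof}
Let $V(t)$ be the area of a cap of radius $t$.
Substituting $t=2\sin(\phi/2)$ in the area element $\sin^{d-2}\phi\,\mathrm{d}\phi$ shows that $V'(t)$ is proportional to $t^{d-2}(4-t^2)^{(d-3)/2}$ on $(0,2)$.
Put $s=\sqrt2\,\epsilon$ and $\kappa=r/\sqrt2$, so that $\kappa^2\leq8/9$.
For $0<t\leq s$ we have $1\leq(4-\kappa^2t^2)/(4-t^2)\leq2-\kappa^2$, and hence
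\[
  V'(\kappa t)/V'(t)\leq\bigl(\kappa^2(2-\kappa^2)\bigr)^{(d-2)/2}\leq\rho^{d-2}.
\]
Integrating gives $V(r\epsilon)=V(\kappa s)\leq\kappa\rho^{d-2}V(s)$.
Caps of radius $s$ are smaller than hemispheres, so two of them can touch at $u$ without overlapping.
Both lie within distance $2s\leq3\epsilon$ of $u$, so $V(3\epsilon)\geq2V(s)$.
The probability is therefore at most $V(r\epsilon)/V(3\epsilon)\leq\kappa\rho^{d-2}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Draw $\bftheta$ as in Lemma~\ref{lem:caps}.
Let $\bfr=1$ in case (i), and let $\bfr$ be independent and uniform on $(0,4/3)$ in case (ii).
Consider the event $A=\{\norm{\est-\bftheta}\leq\bfr\epsilon\}$.

If the data are drawn from $P_{\bftheta}^{\otimes n}$, then $\Pr(A)\geq a$, where $a=1/2$ in case (i) and $a=1/4$ in case (ii).
The latter holds because $\Pr(A^c)\leq\frac3{4\epsilon}\E\norm{\est-\bftheta}$.
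If instead the data are drawn from $Q^{\otimes n}$, then $\est$ is independent of $(\bftheta,\bfr)$, and Lemma~\ref{lem:caps} gives $\Pr(A)\leq b\rho^{d-2}$ with $b=\E[\bfr]/\sqrt8$.
Here $b=1/\sqrt8$ in case (i) and $b=1/\sqrt{18}$ in case (ii), so $b<a$ in both.
By Lemma~\ref{lem:kl}, the chain rule, and data processing,
\[
  \frac{4n}{N}\geq n\E\KL(P_{\bftheta}\|Q)\geq\KL\bigl(\Bern(a)\,\|\,\Bern(b\rho^{d-2})\bigr).
\]
The right-hand side depends only on $d$ and the case.
It is positive for every $d\geq2$, and it is at least $a(d-2)\ln(1/\rho)-\ln2$.
Hence it is at least a positive absolute constant times $d$.
\end{proof}

\section{Upper bounds on the sample complexity}

Fix $\truth\in\sphere$.
For a guess $u\in\sphere$ and a batch $B\subseteq\{1,\dots,n\}$, define
\[
  \bfw_B(u)=\mu u+\frac1{\abs{B}}\sum_{i\in B}\bigl(\bfy_i-h_u(\bfx_i)\bigr)\bfx_i .
\]
By \eqref{eq:means}, $\E\bfw_B(u)=\lambda\truth$ \emph{for every} $u$.
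Thus $\bfw_B(u)-\lambda\truth$ is an average of $\abs{B}$ independent copies of $\bfxi-\E\bfxi$, where $\bfxi=(\bfy-h_u(\bfx))\bfx$.

Take disjoint batches $B_1,\dots,B_K$ with $\abs{B_k}=2^k$ and $K$ as large as possible, so that $2^K>n/4$.
Starting from any fixed unit vector $\bfu_0$, set
\begin{equation}
\label{eq:estimator}
  \bfw_k=\bfw_{B_k}(\bfu_{k-1}),\qquad \bfu_k=\bfw_k/\norm{\bfw_k},\qquad \est=\bfu_K
\end{equation}
(with $\bfu_k=\bfu_0$ if $\bfw_k=0$).
The point $\lambda\bfu_k$ is at least as close to $\bfw_k$ as $\lambda\truth$ is, so the triangle inequality gives
\begin{equation}
\label{eq:normalize}
  \norm{\bfu_k-\truth}\leq\frac2\lambda\norm{\bfw_k-\lambda\truth}.
\end{equation}

\subsection{Error in expectation}

\begin{theorem}
\label{thm:mean}
The estimator \eqref{eq:estimator} satisfies
\[
  \E\norm{\est-\truth}\leq8\sqrt{\frac{dp}{\lambda^2n}}+\frac{64d}{\lambda^2n}.
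\]
In particular, $\E\norm{\est-\truth}\leq\epsilon$ if $n\geq3840\,dN$.
\end{theorem}

The vector $\bfxi$ is zero unless $h_u$ makes a mistake.
The next lemma bounds the contribution of the mistakes as if they were independent of the length of $\bfx$.

\begin{lemma}
\label{lem:mistakes}
Let $u\in\sphere$, and let $\bfR$ be the length of the projection of $\bfx$ onto a fixed subspace containing $u$ and $\truth$.
For every nondecreasing $f\geq0$ with $\E f(\bfR)<\infty$,
\[
  \E\bigl[f(\bfR)\ind{\bfy\neq h_u(\bfx)}\bigr]\leq\bigl(p+\tfrac12\norm{u-\truth}\bigr)\E f(\bfR).
\]
\end{lemma}

\begin{proof}
Write the projection as $\bfR\bfomega$, where the unit vector $\bfomega$ is independent of $\bfR$.
If $\bfy\neq h_u(\bfx)$, then $h_u(\bfx)\neq h_{\truth}(\bfx)$ or $\bfy\neq h_{\truth}(\bfx)$.
The first event depends only on $\bfomega$, so it is independent of $\bfR$, and its probability is $\arccos(u^\T\truth)/\pi\leq\norm{u-\truth}/2$.
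Given $\bfR=r$, the second event has probability $\psi(r)=\E g'(-\beta r\abs{\bfomega^\T\truth})$, which is nonincreasing in $r$.
So $(f(\bfR)-f(\bfR'))(\psi(\bfR)-\psi(\bfR'))\leq0$ for an independent copy $\bfR'$ of $\bfR$.
Taking expectations gives Chebyshev's inequality $\E[f(\bfR)\psi(\bfR)]\leq\E f(\bfR)\E\psi(\bfR)$, and $\E\psi(\bfR)=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Lemma~\ref{lem:mistakes}, with $\bfR=\norm{\bfx}$ and $f(r)=4r^2$, gives $\E\norm{\bfxi}^2\leq4d(p+\norm{u-\truth}/2)$.
Let $\Delta_k=\E\norm{\bfu_k-\truth}$.
The data in $B_k$ are independent of $\bfu_{k-1}$, so conditioning on $\bfu_{k-1}$ and using \eqref{eq:normalize} yields
\begin{equation}
\label{eq:recursion}
  \Delta_k^2\leq\frac4{\lambda^2}\E\norm{\bfw_k-\lambda\truth}^2\leq a_k\Bigl(p+\frac{\Delta_{k-1}}2\Bigr),
  \qquad\text{where } a_k=\frac{16d}{\lambda^22^k}.
\end{equation}
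We claim that $\Delta_k\leq b_k:=\sqrt{a_kp}+a_k$.
This holds for $k=0$, since $\Delta_0\leq2\leq a_0$.
If it holds for $k-1$, then $\Delta_{k-1}\leq b_{k-1}\leq2b_k$, and so $\Delta_k^2\leq a_k(p+b_k)\leq b_k^2$.
The stated bound follows from $a_K\leq64d/(\lambda^2n)$.
If $n\geq3840\,dN$, then $n\geq256d(p+\epsilon)/(\lambda\epsilon)^2$ by \eqref{eq:rate}, and the bound is at most $\epsilon/2+\epsilon/4$.
\end{proof}

\subsection{Error with high probability}

\begin{theorem}
\label{thm:tail}
There is an absolute constant $C$ such that, if $\delta\in(0,1)$ and $n\geq C(d+\ln(1/\delta))N$, then the estimator \eqref{eq:estimator} satisfies $\norm{\est-\truth}\leq\epsilon$ with probability at least $1-\delta$.
\end{theorem}

We replace the second moment of $\bfxi$ by an exponential moment.

\begin{lemma}
\label{lem:chernoff}
There is an absolute constant $c_0\in(0,1)$ such that, for every fixed $u\in\sphere$, batch $B$, and $t>0$,
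\[
  \Pr\bigl(\norm{\bfw_B(u)-\lambda\truth}>t\bigr)\leq3^d\exp\Bigl(-\frac{c_0\abs{B}t^2}{p+\norm{u-\truth}+t}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\sigma=p+\norm{u-\truth}+t$ and $f(r)=2r^2e^{2r}$.
Fix $v\in\sphere$, and let $\bfR$ be the length of the projection of $\bfx$ onto the span of $u$, $\truth$, and $v$.
This span has dimension at most three, so $\E f(\bfR)\leq M$ for an absolute constant $M\geq1$.
Also, $\abs{v^\T\bfxi}\leq2\bfR\,\ind{\bfy\neq h_u(\bfx)}$.
The inequality $e^\eta\leq1+\eta+\eta^2e^{\abs{\eta}}/2$ and Lemma~\ref{lem:mistakes} now give, for $0\leq s\leq1$,
\[
  \E e^{sv^\T\bfxi}\leq1+s\E[v^\T\bfxi]+M\sigma s^2\leq\exp\bigl(s\E[v^\T\bfxi]+M\sigma s^2\bigr).
\]
By Markov's inequality with $s=t/(4M\sigma)\leq1$,
\[
  \Pr\bigl(v^\T(\bfw_B(u)-\lambda\truth)>t/2\bigr)\leq e^{-\abs{B}(st/2-M\sigma s^2)}=e^{-\abs{B}t^2/(16M\sigma)}.
\]
Take a union bound over $v$ in a $1$-cover of $\sphere$ by at most $3^d$ unit vectors.
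This suffices because every unit vector has inner product at least $1/2$ with one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $r_k=4^{K-k}\epsilon$ and $T=c_02^K\lambda^2\epsilon^2/(18(p+\epsilon))$.
By \eqref{eq:rate}, a large enough $C$ ensures that $T\geq\ln(2\cdot3^d/\delta)>2$.
In particular, $r_0\geq2^K\epsilon\geq T>\norm{\bfu_0-\truth}$.
So if $\norm{\bfu_K-\truth}>\epsilon=r_K$, there is a $k\in\{1,\dots,K\}$ with
\[
  \norm{\bfu_{k-1}-\truth}\leq4r_k\qquad\text{and}\qquad\norm{\bfu_k-\truth}>r_k.
\]
For a given $k$, condition on $\bfu_{k-1}$ and apply \eqref{eq:normalize} and Lemma~\ref{lem:chernoff} with $t=\lambda r_k/2$.
The displayed event has probability at most
\[
  3^d\exp\Bigl(-\frac{c_02^k\lambda^2r_k^2}{18(p+r_k)}\Bigr)\leq3^d\exp(-2^{K-k}T),
\]
where we used $r_k/(p+r_k)\geq\epsilon/(p+\epsilon)$.
The sum over $k$ is at most $2\cdot3^de^{-T}\leq\delta$.
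\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The ReLU risk minimizer}

Theorem~3 of \citet{hsu2024} says that a particular estimator attains the upper bound, up to logarithmic factors, at moderate and low temperatures.
This is not needed for Theorem~\ref{thm:main}, but it also follows quickly from Lemma~\ref{lem:chernoff}, with $d$ in place of their $d\log(d/\epsilon)$.
The proof is in Appendix~\ref{sec:relu}.

\begin{theorem}
\label{thm:relu}
There is an absolute constant $C$ such that the following holds for $\beta\geq1$, $\delta\in(0,1)$, and $n\geq C(d+\ln(1/\delta))N$.
With probability at least $1-\delta$, every minimizer of $\sum_{i=1}^n\max\{0,-\bfy_i\bfx_i^\T\theta\}$ over $\theta\in\sphere$ lies within distance $\epsilon$ of $\truth$.
\end{theorem}

\subsection{Adaptivity}

The estimator \eqref{eq:estimator} does not depend on $\beta$, $\epsilon$, or $\delta$, so no preliminary test of the temperature is required.
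It reads each observation at most once and uses $O(nd)$ arithmetic operations.

\section{Discussion}

Both change-points can be read from the recursion \eqref{eq:recursion}, which balances at error $\epsilon$ when $n\asymp d(p+\epsilon)/(\lambda\epsilon)^2$.
At $\beta\asymp1$, the signal $\lambda$ stops growing.
At $\beta\asymp1/\epsilon$, the mistakes caused by label noise become rarer than those caused by an error of $\epsilon$ in the direction.

We have not revisited the minimizer of the zero-one loss, which is the subject of Theorem~4 of \citet{hsu2024}; its role in bounding the sample complexity is taken here by the estimator \eqref{eq:estimator}.
Our argument relies on the rotational symmetry of the design, both in \eqref{eq:means} and in Lemma~\ref{lem:mistakes}.
Without that symmetry the update is generally biased, and we do not know a comparably short proof.

\appendix

\section{Bounds on Gaussian integrals}
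\label{sec:integrals}

\begin{proof}[Proof of Lemma~\ref{lem:integrals}]
Let $\bfz=\bfx^\T\truth$.
The component of $\bfx$ orthogonal to $\truth$ is centered and independent of $(\bfz,\bfy)$, so $\E[\bfy\bfx]=\lambda\truth$.
The second identity in \eqref{eq:means} is the case $\beta=\infty$, $\truth=u$ of the first.

Since $\E[\bfy\mid\bfx]=\tanh(\beta\bfz/2)$, we have $\lambda=\E[\abs{\bfz}\tanh(\beta\abs{\bfz}/2)]$.
The upper bound on $\lambda$ follows from $\tanh s\leq\min\{s,1\}$ for $s\geq0$.
As $\tanh$ is increasing and concave on $[0,\infty)$, we also have, for $s>0$,
\[
  \tanh(\beta s)\geq\min\{\beta,1\}\tanh s\geq\min\{\beta,1\}(s-s^3/3).
\]
Hence $\lambda\geq\min\{\beta,1\}\E[\bfz^2/2-\bfz^4/24]=\frac38\min\{\beta,1\}$.
The density of $\abs{\bfz}$ is at most $1$, so $\E e^{-t\abs{\bfz}}\leq1/t$.
It follows that $p=\E g'(-\beta\abs{\bfz})\leq\E e^{-\beta\abs{\bfz}}\leq1/\beta$.

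For \eqref{eq:rate}, use $p+\epsilon\leq2$ if $\beta\leq1$, and $p+\epsilon\leq2\max\{1/\beta,\epsilon\}$ if $\beta\geq1$.
In both cases the left-hand side is at most $2(8/3)^2N\leq15N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:relu}}
\label{sec:relu}

The update $\bfw_B(u)$ encodes a subgradient of the ReLU risk at $u$.
In the spirit of the convexity lemma of \citet{pollard1991}, it is enough to control this subgradient on a coarse set of points.

\begin{proof}
Write $\bfw(u)=\bfw_{\{1,\dots,n\}}(u)$.
The objective is $n/2$ times
\[
  F(\theta)=\frac1n\sum_{i=1}^n\bigl(\abs{\bfx_i^\T\theta}-\bfy_i\bfx_i^\T\theta\bigr).
\]
For $u,v\in\sphere$ we have $\abs{x^\T v}\geq h_u(x)x^\T v$, with equality if $v=u$.
Together with $u^\T(v-u)=-\norm{v-u}^2/2$ and $\mu\leq1$, this gives
\begin{equation}
\label{eq:step}
\begin{aligned}
  F(v)-F(u)&\geq(\mu u-\bfw(u))^\T(v-u)\\
  &\geq\lambda(u-v)^\T\truth-\tfrac12\norm{v-u}^2-\norm{\bfw(u)-\lambda\truth}\,\norm{v-u}.
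\end{aligned}
\end{equation}

Let $J=300$.
For each $r=2^j\epsilon$ with $j\geq1$, let $U_r$ be a maximal $(r/J)$-separated subset of the cap of radius $r$ around $\truth$, chosen to contain $\truth$.
It has at most $(1+2J)^d$ points.
By \eqref{eq:rate} and $\lambda\leq1$, we have $r^2/(p+r)\geq2^j\epsilon^2/(p+\epsilon)\geq2^j/(15N)$.
So Lemma~\ref{lem:chernoff} with $t=r/J$ shows that
\[
  \norm{\bfw(u)-\lambda\truth}\leq r/J\qquad\text{for all such $r$ and all $u\in U_r$},
\]
except with probability at most $(3+6J)^d\sum_{j\geq1}\exp(-2^jc_0n/(30J^2N))$.
This is at most $\delta$ if $C$ is large enough.
Assume from now on that the displayed bounds hold.

Let $\theta\in\sphere$ satisfy $\norm{\theta-\truth}>\epsilon$, and choose $r=2^j\epsilon$ with $r/2<\norm{\theta-\truth}\leq r$.
A shortest arc from $\truth$ to $\theta$ stays in the cap of radius $r$ and has length at most $\pi r/2\leq2r$.
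Cut it into $J$ equal pieces, and move each interior cut point to a nearest point of $U_r$.
This produces a path from $\truth$ to $\theta$ with $J$ steps, each starting in $U_r$ and of length at most $4r/J$.
When we sum \eqref{eq:step} along the path, the first terms telescope to $\lambda(\truth-\theta)^\T\truth=\lambda\norm{\theta-\truth}^2/2$.
Since $\lambda\geq3/8$,
\[
  F(\theta)-F(\truth)\geq\frac\lambda2\norm{\theta-\truth}^2-J\Bigl(\frac{8r^2}{J^2}+\frac{4r^2}{J^2}\Bigr)\geq\Bigl(\frac3{64}-\frac{12}{J}\Bigr)r^2>0.
\]
Thus $\theta$ is not a minimizer.
\end{proof}

\end{document}
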